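\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\sM}{\mathsf M}
\newcommand{\se}{\mathsf e}
\newcommand{\sG}{\mathsf G}
\newcommand{\sN}{\mathsf N}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{\widetilde m}
\newcommand{\tq}{\widetilde q}

\title[Limit laws of conditioned random walks]{The limit laws of random walks\\ conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

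\begin{document}

\begin{abstract}
Let $S_n^+$ be the position at time $n$ of a real random walk conditioned on $S_1>0,\dots,S_n>0$. With no moment or regularity hypothesis on the steps, we determine all the laws that can arise as the limit of $S_n^+/a_n$ with $a_n\to\infty$. They form three families: the endpoints of stable meanders, an exponential variable divided by a power of a gamma variable, and an exponential variable multiplied by a lognormal one. Every member of each family occurs.

We also find the exact domains of attraction of the first two families. In particular $S_n^+/a_n$ converges to the Rayleigh law only if the walk is attracted to the normal law, so the hypothesis of the conditioned central and local limit theorems is necessary. The proof turns the convergence into a family of equations for the limit law, one for each scale, and solves them by a commutation argument.
\end{abstract}

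\maketitle

\section{Introduction and results}

\subsection{The limit laws}
Let $S_n=X_1+\dots+X_n$ be a random walk whose steps are independent copies of a real random variable $X$. Our only standing hypothesis is $\bP(X>0)>0$. We set $\cC_n:=\{S_1>0,\dots,S_n>0\}$ and write $S_n^+$ for a variable with the law of $S_n$ under $\bP(\,\cdot\mid\cC_n)$.

When $S_n/a_n$ converges to the standard normal law, $S_n^+/a_n$ converges to the Rayleigh law $xe^{-x^2/2}\dd x$ \cite{Igl,Bol,Don85}, and Caravenna \cite{Car} proved the corresponding local limit theorem. Both results have versions for walks attracted to a stable law \cite{Don85,VW}. For walks with negative mean, finite variance and a regularly varying right tail, Durrett \cite{Dur} found a Pareto limit instead. A recent account of the subject is \cite{DW}.

Each of these theorems starts from a hypothesis on $X$. The classical theory of unconditioned sums goes further: it lists all the possible limits, and says which walks are attracted to each. We ask the same two questions for $S_n^+$. We therefore assume only that a limit exists.

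\begin{assumption}\label{ass}
There are numbers $a_n\to\infty$ and a real random variable $Y$ with $\bP(Y>0)>0$ such that $S_n^+/a_n\Rightarrow Y$.
\end{assumption}

Let $Z$ be a nonzero strictly stable L\'evy process; the drifts $Z_t=\pm ct$ count as strictly stable of index one. If $0<\bP(Z_1>0)<1$ we denote by $Z^+$ the endpoint of its meander of length one. If $\bP(Z_1>0)=1$ we put $Z^+:=Z_1$. In the remaining case $Z$ is a positive multiple of $-\zeta$, where $\zeta$ is the subordinator with
\[
\bE\,e^{-\theta\zeta_t}=e^{-t\theta^\alpha},\qquad 0<\alpha\le1 .
\]
Finally, let $\se$, $\sG_\gamma$, $\sN$ be independent variables: standard exponential, gamma with shape $\gamma$, and standard normal.

\begin{theorem}\label{th:main}
Under Assumption~\ref{ass}, $Y$ has the law of a positive multiple of one of the following variables:
\begin{enumerate}
\item[(I)] $Z^+$, where $Z$ is strictly stable and $\bP(Z_1>0)>0$;
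\item[(II)] $\se\,\sG_\gamma^{-1/\alpha}$, where $0<\alpha\le1$ and $\gamma\ge1$;
\item[(III)] $\se\,\exp(\sigma\sN)$, where $\sigma\ge0$.
\end{enumerate}
The three families are disjoint, and each of these laws is the limit for some random walk.
\end{theorem}

For $\alpha=1$ the laws (II) are the Pareto laws with tail $(1+y)^{-\gamma}$, and for $\sigma=0$ the law (III) is exponential. To our knowledge the laws (III) with $\sigma>0$ have not appeared before in this problem.

The condition $a_n\to\infty$ is needed for a universal list. With constant $a_n$ one is in the quasi-stationary regime of \cite{Igl2}, where the limit depends on the whole law of $X$. As in \cite{Car}, we allow no centering.

\subsection{The domains of attraction}

\begin{theorem}\label{th:dom}
\begin{enumerate}
\item[(i)] Let $Z$ be as in {\rm(I)}. Assumption~\ref{ass} holds with $Y$ a multiple of $Z^+$ if and only if $S_n/b_n\Rightarrow Z_1$ for some positive sequence $b_n$. In that case $S_n^+/b_n\Rightarrow Z^+$.
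\item[(ii)] Let $0<\alpha\le1$, $\gamma\ge1$ and $\beta=\alpha\gamma$. Assumption~\ref{ass} holds with $Y$ a multiple of $\se\,\sG_\gamma^{-1/\alpha}$ if and only if $S_n/b_n\Rightarrow-\zeta_1$ for some positive sequence $b_n$ and $\bP(X>x)$ is regularly varying of index $-\beta$. In that case $S_n^+/b_n\Rightarrow\se\,\sG_\gamma^{-1/\alpha}$ and
\[
\bP(\cC_n)\sim\bE(\zeta_1^{-\beta})\,\bP(X>b_n)\sum_{j<n}\bP(\cC_j).
\]
\item[(iii)] If Assumption~\ref{ass} holds with $Y$ a multiple of $\se\exp(\sigma\sN)$ and $\sigma>0$, then $\bP(X<-x)$ is slowly varying and $\bP(X>x)=o(\bP(X<-x))$.
\end{enumerate}
\end{theorem}

For family (III) we do not have a condition that is both necessary and sufficient. We prove (iii), and we construct a walk for each $\sigma\ge0$.

\subsection{The local limit theorem}
Theorem~\ref{th:dom} turns the main result of \cite{Car} into an equivalence.

\begin{corollary}
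Let $X$ be nonlattice and $a_n\to\infty$. The following are equivalent:
\begin{enumerate}
\item[(a)] $S_n/a_n$ converges to the standard normal law;
\item[(b)] $S_n^+/a_n$ converges to the Rayleigh law;
\item[(c)] uniformly for $x\ge0$ and for $h$ in compact subsets of $(0,\infty)$,
\[
a_n\,\bP\big(S_n\in[x,x+h)\mid\cC_n\big)=h\,\frac{x}{a_n}\,e^{-x^2/2a_n^2}+o(1).
\]
\end{enumerate}
\end{corollary}

Indeed, (a)$\Rightarrow$(c) is \cite[Theorem 1]{Car}, (c)$\Rightarrow$(b) follows by summation, and (b)$\Rightarrow$(a) is Theorem~\ref{th:dom}(i) for Brownian motion.

\subsection{Related results}
The closest converse theorem known to us is due to Doney and Greenwood \cite{DG,Don95}. They deduce attraction to a stable law from the joint attraction of the first ladder epoch and height. That hypothesis already contains the regular variation of $\bP(\cC_n)$. Here neither $a_n$ nor $\bP(\cC_n)$ is assumed to be regular, and in case (III) they need not be regularly varying. For planar walks with bounded steps in a cone, Garbit \cite{Gar} showed that convergence to the meander is equivalent to regular variation of the survival probability.

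Classifications in the same spirit were obtained by Slack \cite{Sla} for critical branching processes, by Balkema and de Haan \cite{BdH} for residual lifetimes, and by Haas and Rivero \cite{HR} for self-similar Markov processes. The case of a pure drift in Lemma~\ref{lem:solve} below is the functional equation of \cite{BdH}.

The ``if'' part of Theorem~\ref{th:dom}(i) is known when $\bP(Z_1>0)<1$. The ``if'' part of (ii) is an instance of the principle of one big jump, as in \cite{Dur}; we include a proof that covers all cases. The main content of the paper is the completeness of the list and the ``only if'' statements.

\subsection{Outline of the paper}
Section~\ref{sec:direct} proves the direct limit theorems. The proof of the converse has two parts. In Section~\ref{sec:first} we show that every scaling limit of the generator of the walk acts on the law of $Y$ as a change of mass and scale, see \eqref{eq:fund}. In Section~\ref{sec:second} we solve this equation and return to the walk. A regularity lemma and the examples for family (III) are in the appendices. Standard facts on regular variation are used as in \cite{BGT}.

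\section{The direct limit theorems}\label{sec:direct}

\subsection{Two identities}
We write
\[
m_n(\dd x):=\bP(\cC_n,S_n\in\dd x),\qquad \bar m_n(x):=m_n((x,\infty)),\qquad q_n:=\bP(\cC_n),
\]
with $m_0=\delta_0$. We also put $Q_n:=\sum_{j<n}q_j$ and $\bar F(x):=\bP(X>x)$.

Sparre Andersen's formula \cite[\S XII.7]{Fel} gives $nq_n=\sum_{k=1}^n\bP(S_k>0)\,q_{n-k}$, and $q_n$ is nonincreasing. If $\bP(S_n>0)\to1$, it follows that $nq_n\sim Q_n$, so $q_n$ is slowly varying. If $\bP(S_n>0)\to0$, it follows that $nq_n=o(Q_n)$, so $Q_n$ is slowly varying.

By the Markov property, for bounded $g$ vanishing on $(-\infty,0]$,
\begin{equation}\label{eq:markov}
m_k(g)=\sum_{j<k}\int m_j(\dd x)\,\big[\bE g(x+X)-g(x)\big].
\end{equation}
If $S_n/b_n\Rightarrow Z_1$ and $g$ is smooth and constant near $\pm\infty$, then $n[\bE g(x+X/b_n)-g(x)]$ converges, uniformly in $x$, to the generator of $Z$ applied to $g$.

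\subsection{Stable meanders}

\begin{proposition}\label{prop:I}
If $S_n/b_n\Rightarrow Z_1$, with $Z$ strictly stable and $\bP(Z_1>0)>0$, then $S_n^+/b_n\Rightarrow Z^+$.
\end{proposition}

\begin{proof}
For $\bP(Z_1>0)<1$ this is the conditioned invariance principle of \cite{Don85}; see also \cite{CD}. Suppose $\bP(Z_1>0)=1$ and let $k=\lfloor\eps n\rfloor$. Since $q_n/q_k\to1$, the measures $\bP(\,\cdot\mid\cC_n)$ and $\bP(\,\cdot\mid\cC_k)$ are asymptotically equal in total variation. Under the second one, $S_n-S_k$ is an independent copy of $S_{n-k}$. By \eqref{eq:markov}, for $\delta>0$,
\[
\bar m_k(\delta b_n)\le C_\delta Q_k/n\sim C_\delta\,\eps\,q_k .
\]
It remains to let $\eps\to0$.
\end{proof}

\subsection{One big jump}
Suppose that $S_n/b_n\Rightarrow-\zeta_1$. We may take $b_n$ increasing; it is regularly varying of index $1/\alpha$. Let $n(a)$ be its asymptotic inverse.

Fix $0<\delta<y_1<y_2$ and a smooth nondecreasing $g$, equal to $0$ on $(-\infty,y_1]$ and to $1$ on $[y_2,\infty)$. The generator of $-\zeta$ applied to $g$ is bounded and nonpositive. Apply \eqref{eq:markov} to $g(\cdot/a)$ and split the integral at $x=\delta a$. With $Q':=\sum_{j<k}m_j([0,\delta a])$ we obtain
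\begin{equation}\label{eq:jump}
Q'\,\bar F(y_2a)\le m_k(g(\cdot/a))-R\le Q'\,\bar F((y_1-\delta)a),
\end{equation}
where, as $a\to\infty$ and uniformly in $k$,
\begin{equation}\label{eq:rem}
-C\,\frac{k}{n(a)}\max_{j<k}\bar m_j(\delta a)\le R\le o(1)\,\frac{k}{n(a)}\max_{j<k}\bar m_j(\delta a).
\end{equation}

\begin{proposition}\label{prop:II}
Let $S_n/b_n\Rightarrow-\zeta_1$, and let $\bar F$ be regularly varying of index $-\beta$. Then $\beta\ge\alpha$ and, with $w_n:=Q_n\bar F(b_n)$,
\[
\bar m_n(yb_n)/w_n\to\bE(y+\zeta_1)^{-\beta}\qquad\text{for every }y\ge0.
\]
\end{proposition}

Since
\begin{equation}\label{eq:gamma}
\bE(y+\zeta_1)^{-\beta}=\frac1{\Gamma(\beta)}\int_0^\infty e^{-\theta y}\,\theta^{\beta-1}e^{-\theta^\alpha}\dd\theta,
\end{equation}
this gives $S_n^+/b_n\Rightarrow\se\,\sG_{\beta/\alpha}^{-1/\alpha}$ and the asymptotics of $q_n$ in Theorem~\ref{th:dom}(ii).

\begin{proof}
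We have $n\bar F(b_n)\to0$, so $\beta\ge\alpha$. The sequence $w_n$ is regularly varying of index $-\beta/\alpha$. Put $\eta=2^{-\beta/\alpha-2}$ and fix $\delta_0$ with $\bP(\zeta_{1/2}\le\delta_0)<\eta$. Let $u_n:=\max_{j\le n}\bar m_j(\delta_0b_n)$. The Markov property at time $\lfloor n/2\rfloor$ gives, for large $n$,
\[
q_n\le u_n+\eta\,q_{\lfloor n/2\rfloor}.
\]
Choose $d\ge2$ so that $n':=\lfloor n/d\rfloor$ satisfies $b_{n'}\le b_n/4$ for large $n$. Then $\bar m_j(\delta_0b_n/4)\le u_{n'}+q_{n'}$ for all $j$, as one sees by separating $j\le n'$ from $j>n'$. So \eqref{eq:jump} and \eqref{eq:rem} give
\[
u_n\le Cw_n+o(1)(u_{n'}+q_{n'}).
\]
Hence $v_n:=(u_n+q_n)/w_n$ satisfies $v_n\le C+\frac12\max_{n'\le j\le n/2}v_j$ for large $n$, and is bounded. Using this at a time of order $x^\alpha n$, we get
\begin{equation}\label{eq:apriori}
\limsup_{n\to\infty}\,\max_{j}\bar m_j(xb_n)/w_n\le Cx^{-\beta},\qquad 0<x\le1 .
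\end{equation}

Now take $k=\lfloor\eps n\rfloor$ and $a=b_n$ in \eqref{eq:jump}. We have $Q'=Q_k-O(nw_n)\sim Q_n$ and $|R|\le C_\delta\,\eps w_n$. Therefore, for every $x>0$,
\begin{equation}\label{eq:early}
\lim_{\eps\to0}\limsup_{n\to\infty}\big|\bar m_k(xb_n)/w_n-x^{-\beta}\big|=0 .
\end{equation}
Apply the Markov property at time $k$. Starting from $xb_n$, the probability of staying positive for $n-k$ steps and ending above $yb_n$ is nondecreasing in $x$. It converges to $\bP(x-\zeta_{1-\eps}>y)$ at the continuity points of this function. By \eqref{eq:apriori} and $q_k\le C\eps^{-\beta/\alpha}w_n$, the positions $x\le\delta$ contribute to $\bar m_n(yb_n)/w_n$ at most
\[
C\sum_{i:\,2^{-i}\le2\delta}2^{i\beta}\,\bP(\zeta_{1/2}\le2^{-i})+o(1),
\]
provided $\eps^{1/\alpha}<\delta$. This is small with $\delta$, because $\zeta_{1/2}$ has all negative moments. By \eqref{eq:early}, the limit of $\bar m_n(yb_n)/w_n$ is therefore
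\[
\int_0^\infty\bP(x-\zeta_1>y)\,\beta x^{-\beta-1}\dd x=\bE(y+\zeta_1)^{-\beta}.\qedhere
\]
\end{proof}

Every pair $(\alpha,\gamma)$ in (II) occurs. For $\gamma>1$ let $\bar F(x)\sim x^{-\alpha\gamma}$, and for $\gamma=1$ let $\bar F(x)\sim x^{-\alpha}(\log x)^{-2}$. Take $\bP(X<-x)\sim x^{-\alpha}$ if $\alpha<1$, and a finite negative mean if $\alpha=1$.

\section{Proof of Theorem~\ref{th:main}: first part}\label{sec:first}

From now on Assumption~\ref{ass} is in force. Let $\nu$ be the law of $Y$ and $\nu_c$ the law of $cY$. We write $\bar\nu(y):=\bP(Y>y)$, and $\nu^\circ\ne0$ for the restriction of $\nu$ to $(0,\infty)$. We do not yet know that $\nu(\{0\})=0$.

Let $\cD:=C_c^\infty((0,\infty))$ and $Dg(x):=xg'(x)$. The functionals $\nu(g)$ and $\nu(Dg)$ are linearly independent on $\cD$, since otherwise $\nu^\circ$ would be a multiple of some $x^p\dd x$ and have infinite mass. Finiteness of the mass also shows that $(r,c)\mapsto r\nu_c^\circ$ is injective.

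\subsection{Convolution operators}
We call a distribution $T$ on $\R$ \emph{admissible} if it has order at most two, is a signed Radon measure off the origin, and satisfies
\[
|T|([1,\infty))<\infty,\qquad\sup_{x\ge1}|T|([-2x,-x])<\infty .
\]
We identify $T$ with the operator $Lg(x)=\langle T,g(x+\cdot)\rangle$. This operator maps $C_c^\infty(\R)$ to bounded smooth functions. Its dilations are
\[
L^{[c]}g(x):=\langle T,\,y\mapsto g(x+cy)\rangle,\qquad c>0 .
\]
We say that $L$ is \emph{constant} if it is a multiple of the identity $I$, and \emph{one-sided} if $T$ is supported in $(-\infty,0]$.

A one-sided operator is determined by its symbol $\psi(\theta):=\langle T,e^{\theta\,\cdot}\rangle$, $\theta>0$. The symbol is $O(\theta^2)$ as $\theta\to\infty$ and $O(\log(1/\theta))$ as $\theta\to0$. We denote by $\sM_\alpha$ the one-sided operator with symbol $-\theta^\alpha$ for $0<\alpha\le1$, and with symbol $\theta^\alpha$ for $1<\alpha\le2$. These generate the strictly stable processes with no positive jumps, and $\sM_\alpha$ generates $-\zeta$ when $\alpha\le1$. We also put
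\[
\sM_0g(x):=\int_0^\infty\big[g(x-s)-g(x)\ind_{(s\le1)}\big]\frac{\dd s}{s},
\]
whose symbol is $-\log\theta$ plus a constant. An admissible operator is \emph{descending} if
\begin{equation}\label{eq:desc}
Lg(x)=-d\,g'(x)+\int_0^\infty\big[g(x-s)-g(x)\ind_{(s\le1)}\big]\Lambda(\dd s)+c_0\,g(x),
\end{equation}
with $d\ge0$, $\Lambda\ge0$ and $\int_0^1s\,\Lambda(\dd s)<\infty$.

\begin{lemma}\label{lem:unique}
Let $M$ be one-sided and $p\ge0$. If $\int_0^\infty Mg(x)\,x^{-1-p}\dd x=0$ for all $g\in\cD$, then $M=0$.
\end{lemma}

\begin{proof}
Write $x^{-1-p}$ as a Laplace transform and use $\int e^{-\theta x}Mg(x)\dd x=\psi(\theta)\int e^{-\theta x}g(x)\dd x$. The hypothesis then says that the Laplace transform of $\theta^p\psi(\theta)$ vanishes.
\end{proof}

Let $\cS$ be the linear space of admissible operators $L$ such that, for every $c>0$, there are numbers $\lambda(L^{[c]})$ and $\kappa(L^{[c]})$ with
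\begin{equation}\label{eq:fund}
\nu(L^{[c]}g)=\lambda(L^{[c]})\,\nu(g)+\kappa(L^{[c]})\,\nu(Dg)\qquad\text{for all }g\in\cD .
\end{equation}
These numbers are unique and continuous in $c$. Equivalently, \eqref{eq:fund} holds for $L$ and all the measures $\nu_c$, because $\nu_c(Lg)=\nu\big(L^{[1/c]}g(c\,\cdot)\big)$. Let $\cS^-$ be the space of one-sided elements of $\cS$. Both spaces depend only on $\nu$, contain $I$, and are invariant under dilation.

\subsection{Limit operators}
For $a>0$ put
\begin{align*}
K(a)&:=\bP(X<-a),\qquad N(a):=\sup_{x\ge a}\bP(-2x\le X<-x),\\
h_0(a)&:=a^{-2}\,\bE(X^2;|X|\le a)+a^{-1}\big|\bE(X;|X|\le a)\big|+\bar F(a),
\end{align*}
and $h(a):=h_0(a)+N(a)$. Then $h(a)\to0$ as $a\to\infty$, and $h(ca)\le C\,h(a)$ locally uniformly in $c>0$. For large $a$ define
\[
A_ag(x):=\frac{\bE g(x+X/a)-(1-K(a))\,g(x)}{(1-K(a))\,h(a)} .
\]
The killing rate $K(a)$ has been removed because it may be much larger than $h(a)$.

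By Taylor's formula, $A_ag$ and its derivative are bounded uniformly in $a$ for each $g\in C_c^\infty(\R)$. So every sequence $a\to\infty$ has a subsequence along which $A_ag\to Lg$, locally uniformly and boundedly, for all such $g$. We call $L$ a \emph{limit operator}. It is admissible, and off the origin its distribution is a measure $\Pi\ge0$ with $\int_{|y|\le1}y^2\,\Pi(\dd y)<\infty$. We say that $L$ \emph{has positive jumps} if $\Pi((0,\infty))>0$.

At scale $a$, let $\tm_k$ be the image of $(1-K(a))^{-k}m_k$ under $x\mapsto x/a$, and let $\tq_k$ be its total mass. With $h=h(a)$, the Markov property gives
\begin{equation}\label{eq:step}
\tm_{k+1}(g)-\tm_k(g)=h\,\tm_k(A_ag)
\end{equation}
when $g$ vanishes on $(-\infty,0]$. The left side is at most the right side if $g\ge0$ on $(-\infty,0]$, and at least the right side if $g\le0$ there.

\subsection{A fundamental identity}

\begin{proposition}\label{prop:fund}
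We have $a_{n+1}/a_n\to1$. Let $L$ be a limit operator along a sequence of scales $a$.
\begin{enumerate}
\item[(a)] $L\in\cS$, and $\kappa(L^{[c]})\ge0$ for every $c>0$.
\item[(b)] If $n=n_a$ satisfies $a_n/a\to c_0\in(0,\infty)$, then every limit point of $t\mapsto a_{n+\lfloor t/h(a)\rfloor}/a$ solves $c'=c\,\kappa(L^{[1/c]})$, as long as it stays in $(0,\infty)$.
\item[(c)] For $0\le g\in C_c^\infty(\R)$ we have $\lambda(L)\nu(g)+\kappa(L)\nu(Dg)\le\nu(Lg)$.
\item[(d)] $\lim_{R\to\infty}\limsup_{a\to\infty}\bar F(Ra)/h(a)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The measure $m_{n+1}/q_n$ is the law of $S_n^++X$ restricted to $(0,\infty)$. Rescaled by $a_n$, it converges to $\nu$ on $\cD$. Hence any limit point $(r,c)$ of $(q_{n+1}/q_n,\,a_{n+1}/a_n)$ has $0<c<\infty$ and $r\nu_c^\circ=\nu^\circ$. So $(r,c)=(1,1)$.

Let $a_n/a\to c_0$. Put $k=n+\lfloor t/h\rfloor$, $r_t=\tq_k/\tq_n$ and $c_t=a_k/a$. While $(r_t,c_t)$ stays in a compact subset of $(0,\infty)^2$, Assumption~\ref{ass} gives
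\[
\tm_k(G)/\tq_n=r_t\,\nu_{c_t}(G)+o(1),
\]
uniformly over bounded sets of Lipschitz functions $G$. By \eqref{eq:step}, for $g\in\cD$ the left side is Lipschitz in $t$ up to $o(1)$. Since $(r,c)\mapsto r\nu_c^\circ$ is a continuous injection, the paths $(r_t,c_t)$ are asymptotically equicontinuous, and their exit time from a compact neighbourhood of $(1,c_0)$ is bounded below. Any limit point satisfies
\begin{equation}\label{eq:flow}
r_t\,\nu_{c_t}(g)-\nu_{c_0}(g)=\int_0^tr_s\,\nu_{c_s}(Lg)\,\dd s,\qquad g\in\cD .
\end{equation}

By linear independence, near any point there are $g_1,g_2\in\cD$ such that $(r,c)\mapsto(r\nu_c(g_1),r\nu_c(g_2))$ is a local diffeomorphism. So $(r_t,c_t)$ is continuously differentiable. Differentiating \eqref{eq:flow} gives \eqref{eq:fund} for $L^{[1/c_t]}$, with $\lambda=r_t'/r_t$ and $\kappa=c_t'/c_t$.

Given $c_0$, we may take for $n$ the last index with $a_n\le c_0a$. Then $a_n/a\to c_0$ and $c_t\ge c_0$, which proves (a). Since $r'=\lambda r$, the mass stays in a compact set as long as $c_t$ does, and (b) follows. For $g\ge0$ the identity \eqref{eq:flow} becomes an inequality, whose derivative at $t=0$, with $c_0=1$, is (c).

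For (d), let $g$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $g_R=g(\cdot/R)$. The jumps with $|X|>a$ contribute nonnegatively to $A_ag_R$. So for $x\ge0$ and $R\ge1$,
\[
A_ag_R(x)\ge\frac{\bar F(2Ra)}{h(a)}\,\ind_{(x\le R)}-\frac CR .
\]
Sum \eqref{eq:step} over a fixed short interval $[0,t]$, with $c_0=1$. For large $R$ this gives $\limsup_a\bar F(2Ra)/h(a)\le C\,\nu_{c_t}(g_R)+C/R$ along the sequence. The right side tends to $0$ as $R\to\infty$, uniformly over the possible values of $c_t$. The sequence was arbitrary, so (d) holds.
\end{proof}

If a limit operator is constant, then along its sequence of scales
\begin{equation}\label{eq:const}
h_0(a)/h(a)\to0,\qquad\bP(-2a\le X<-a)/h(a)\to0 .
\end{equation}
To see this, test against compactly supported functions equal to $y$ and to $y^2$ on $[-1,1]$, and use (d). There are arbitrarily large $a$ with $\bP(-2a\le X<-a)\ge N(a)/2$. Hence \emph{a nonconstant limit operator exists}.

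\subsection{The first passage through a scale}
So far we have not used the fact that the walk starts at the origin. It enters in the next lemma. Let $k_\eps=k_\eps(a)$ be the first index $k$ with $a_k\ge\eps a$.

\begin{lemma}\label{lem:first}
Let $L$ be a limit operator.
\begin{enumerate}
\item[(a)] If $L$ has positive jumps, then $\Pi(\dd y)=Cy^{-1-\alpha}\dd y$ on $(0,\infty)$ for some $\alpha\in(0,2)$, and $\bar\nu$ is regularly varying of index $-\alpha$.
\item[(b)] If $L$ is not descending, then $\kappa(L^{[c]})\ne0$ for some $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $k=k_\eps$. We have $a_k/a\to\eps$, so $\tm_k/\tq_k\Rightarrow\nu_\eps$. For $j\le k$ the measures $\tm_j/\tq_j$ are uniformly close to $\delta_0$, in the limit $a\to\infty$ followed by $\eps\to0$.

(a) Along a subsequence, $h\sum_{j<k}\tq_j/\tq_k$ converges to some $z_\eps\in[0,\infty]$. For $g\in\cD$ we have $Lg(0)=\Pi(g)$, so \eqref{eq:step} gives
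\[
\tm_k(g)=h\sum_{j<k}\tm_j(A_ag)=\big(\Pi(g)+\eta\big)\,h\sum_{j<k}\tq_j .
\]
Here $\eta$ is bounded, and $\limsup_a|\eta|\to0$ as $\eps\to0$. We have $z_\eps>0$ because $\nu^\circ\ne0$. For small $\eps$ we have $z_\eps<\infty$ because $\Pi(g)>0$ for some $g$.

Thus $\nu_\eps/z_\eps\to\Pi$ vaguely on $(0,\infty)$ as $\eps\to0$. Comparing $\eps$ with $c\eps$, we see that every dilation of $\Pi|_{(0,\infty)}$ is proportional to it, so it is a power law. The integrability of $\Pi$ forces $0<\alpha<2$. The same convergence shows that $\nu((x,2x])$, and hence $\bar\nu(x)$, is regularly varying of index $-\alpha$.

(b) There is $g\in C_c^\infty(\R)$ with $g(0)=0$, $g\le0$ on $(-\infty,0]$ and $Lg(0)>0$. Otherwise the distribution $T$ of $L$ would vanish on $(0,\infty)$ and $-yT$ would be a positive measure, which means that $L$ has the form \eqref{eq:desc}. For small $\eps$ and large $a$, the inequality form of \eqref{eq:step} gives
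\[
\tfrac12Lg(0)\,h\sum_{j<k}\tq_j\le\tm_k(g)\le\eta_\eps\,\tq_k,\qquad\text{where }\eta_\eps\to0\text{ as }\eps\to0 .
\]
Take $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Then $\tm_j(\chi)\ge\tq_j/2$ for $j\le k$, so $\tm_{j+1}(\chi)\le(1+Ch)\,\tm_j(\chi)$. Therefore $\tq_k\le2e^{C(k-j)h}\,\tq_j$, with $C$ independent of $\eps$.

The two estimates force $k_\eps<1/h$ for small $\eps$. If $\kappa(L^{[c]})$ vanished for all $c$, Proposition~\ref{prop:fund}(b) would keep $a_j/a$ close to $\eps/2$ during the $1/h$ steps that follow $k_{\eps/2}$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: second part}\label{sec:second}

\subsection{General strategy}
We first describe $\cS^-$ (steps 1--2). We then show that it is trivial when some limit operator has positive jumps (step 3). This leaves very few possible limit operators, and in step 4 we translate that information back to the walk.

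We shall use the \emph{smoothed} operators $L^\varphi:=\int L^{[c]}\varphi(c)\,\dd c/c$, with $\varphi\in\cD$. If $L$ belongs to $\cS$ or $\cS^-$, so does $L^\varphi$. Off the origin its distribution is a smooth function, whose $j$-th derivative is $O(|y|^{-1-j})$ at infinity.

Let $\cG$ be the class of smooth functions $G$ that vanish on a neighbourhood of $(-\infty,0]$ and have $xG$, $xG'$ and $G''$ bounded. A smoothed one-sided operator maps $\cD$ into $\cG$. If $M\in\cS^-$ is smoothed, or is one of the $\sM_\alpha$, then \eqref{eq:fund} extends to $\cG$. Indeed, let $\chi$ be a smooth cutoff and $G_R=G\chi(\cdot/R)$. Then $MG_R$ and $DG_R$ are bounded uniformly in $R$ and converge pointwise as $R\to\infty$.

\subsection{First step: commutation}

\begin{proposition}\label{prop:comm}
Either $\kappa$ vanishes on $\cS^-$, or there is $\alpha\in[0,2]$ such that $\cS^-=\operatorname{span}(I,\sM_\alpha)$ and $\kappa(\sM_\alpha)\ne0$.
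\end{proposition}

\begin{proof}
Let $A,M\in\cS^-$ be smoothed. Put $A':=\frac{\dd}{\dd c}A^{[c]}|_{c=1}$, which is again a smoothed element of $\cS^-$. A direct computation gives $DA=AD-A'$. For $g\in\cD$, two applications of \eqref{eq:fund} yield
\[
\nu(MAg)=\nu\Big(\big(\lambda(A)+\kappa(A)D\big)\big(\lambda(M)+\kappa(M)D\big)g\Big)-\kappa(M)\,\nu(A'g).
\]
The first term on the right is symmetric in $A$ and $M$. So is the left side, because one-sided convolutions commute. Hence
\begin{equation}\label{eq:comm}
\kappa(M)\,\nu(A'g)=\kappa(A)\,\nu(M'g).
\end{equation}

Suppose that $\kappa$ does not vanish on $\cS^-$, and fix a smoothed $M$ with $\kappa(M)\ne0$. By \eqref{eq:comm} there are reals $p,\alpha$ such that $\lambda(A')=p\,\kappa(A)$ and $\kappa(A')=\alpha\,\kappa(A)$ for all smoothed $A$. Applied to $A^{[c]}$, these are linear differential equations in $c$, with solution
\[
\kappa(A^{[c]})=c^\alpha\kappa(A),\qquad\lambda(A^{[c]})=\lambda(A)+p\,\kappa(A)\,\frac{c^\alpha-1}{\alpha}.
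\]
The fraction is read as $\log c$ if $\alpha=0$. Letting $\varphi$ concentrate at $1$, we get these formulas for every $A\in\cS^-$.

Put $k(c):=(1-c^\alpha)\lambda(A)+p\,\kappa(A)(c^\alpha-1)/\alpha$ and $B:=A^{[c]}-c^\alpha A-k(c)I$. The formulas show that $\lambda$ and $\kappa$ vanish on every dilation of $B$. That is, $\nu_u(Bg)=0$ for all $u>0$ and $g\in\cD$. We integrate against $\dd u/u$, noting that $Bg(0)=0$ and that $\int\nu_u^\circ\,\dd u/u$ is a multiple of $\dd x/x$. Lemma~\ref{lem:unique} then gives $B=0$.

So the symbol of $A$ satisfies $\psi(c)=c^\alpha\psi(1)+k(c)$. It is of the form $c_1+c_2\theta^\alpha$, or $c_1+c_2\log\theta$ if $\alpha=0$. For $A=M$ we have $c_2\ne0$, since $\kappa(I)=0$. The growth bounds on symbols then give $0\le\alpha\le2$.
\end{proof}

\subsection{Second step: solving the one-sided equation}
We use the theorem of Lau and Rao \cite{LR} in the following form. Let $\mu$ be a $\sigma$-finite measure on $[0,\infty)$ with $\mu(\{0\})<1$, whose support contains an interval. If $f\ge0$ is continuous and $f(y)=\int f(y+s)\,\mu(\dd s)$ for all $y\ge0$, then either $f=0$, or $f(y)=Ce^{-\theta y}$ with $\int e^{-\theta s}\mu(\dd s)=1$.

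\begin{lemma}\label{lem:eigen}
Suppose that $\kappa$ vanishes on $\cS^-$.
\begin{enumerate}
\item[(a)] If $\cS^-$ contains a nonconstant descending operator, then $\nu^\circ$ is a multiple of an exponential law.
\item[(b)] If $\bar\nu$ is regularly varying of negative index, then $\cS^-$ consists of constants.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Smooth the operator with some $\varphi\ge0$ and write the result as in \eqref{eq:desc}. For $c>0$ and $0\le\chi\in\cD$, put $f(y):=\nu_c(\chi(\cdot-y))$, $y\ge0$. By \eqref{eq:fund},
\[
d\,f'(y)+\int\big[f(y+s)-f(y)\ind_{(s\le1)}\big]\Lambda(\dd s)+c_0f(y)=\lambda f(y),
\]
with $\lambda$ independent of $\chi$. Take $q>\max(0,\lambda-c_0)$. Let $U$ be the $q$-potential measure of the subordinator with drift $d$ and L\'evy measure $\Lambda|_{(0,1]}$. Inverting its generator, we get $f(y)=\int f(y+s)\,\mu(\dd s)$, where
\[
\mu=U*\big((q+c_0-\lambda)\delta_0+\Lambda|_{(1,\infty)}\big).
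\]
The support of $\mu$ does not depend on $c$, and because of the smoothing it contains an interval. Fix $s_0>0$ in it, and take $c$ so large that $f(s_0)>0$ for some $\chi$. The equation at $y=0$ then gives $\mu(\{0\})<1$. By the theorem of Lau and Rao, $\nu_c(\chi(\cdot-y))=e^{-\theta y}\nu_c(\chi)$ for all $\chi$, with the same $\theta$. This proves (a).

(b) Let $-p$ be the index and let $M\in\cS^-$. For $g\in\cD$, divide $\nu_c(Mg)=\lambda(M^{[1/c]})\,\nu_c(g)$ by $\bar\nu(1/c)$ and let $c\to0$. The function $Mg$ is bounded and vanishes near $0$. So $\lambda(M^{[1/c]})$ converges to some $\lambda$, and $\int(M-\lambda)g(x)\,x^{-1-p}\dd x=0$. By Lemma~\ref{lem:unique}, $M=\lambda I$.
\end{proof}

\begin{lemma}\label{lem:solve}
Suppose that $\sM_\alpha\in\cS^-$ and $\kappa:=\kappa(\sM_\alpha)\ne0$.
\begin{enumerate}
\item[(a)] If $\alpha=0$, then $\nu$ has all moments finite. If moreover $\kappa>0$, then $\nu^\circ$ is proportional to the law of a multiple of $\se\exp(\sqrt\kappa\,\sN)$.
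\item[(b)] Let $0<\alpha\le1$. If $\kappa<0$, then $\nu$ has bounded support. If $\kappa>0$, then $\bar\nu(y)=C\,\bE(y+\zeta_{t_0})^{-\beta}$ for $y>0$, with some $C,t_0,\beta>0$.
\item[(c)] If $1<\alpha\le2$, then $\nu^\circ$ has a density $f\in C^\infty([0,\infty))$, and $(f(0),f'(0))\ne(0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(\sM_\alpha)$. Part (c) is proved in Appendix~\ref{app:reg}.

(a) For $g$ vanishing on $(-\infty,0]$ and $x>0$,
\[
\sM_0g(x)=g(x)\log x+\int_0^x[g(x-s)-g(x)]\,\frac{\dd s}{s}.
\]
Fix $t>0$ and put $g_R(x):=x^t(1+x/R)^{-t-1}\ind_{(x>0)}$. Equation \eqref{eq:fund} holds for $g_R$: cutting it off near the origin produces an element of $\cG$, and the error, together with its images under $D$ and $\sM_0$, tends to zero uniformly. Let
\[
H_t:=\int_0^1\big(1-(1-v)^t\big)\frac{\dd v}{v}=\frac{\Gamma'(1+t)}{\Gamma(1+t)}-\Gamma'(1).
\]
Then $\sM_0g_R\ge(\log x-H_t)\,g_R$ and $|Dg_R|\le(t+1)g_R$. So $\nu(g_R\log x)\le C_t\,\nu(g_R)$, which bounds $\nu(g_R)$ uniformly in $R$. Hence $\Phi(t):=\nu^\circ(x^t)$ is finite for all $t>0$.

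Letting $R\to\infty$ in \eqref{eq:fund}, by dominated convergence, gives $\Phi'-H_t\Phi=(\lambda+\kappa t)\Phi$. Therefore $\Phi(t)=C\,\Gamma(1+t)\exp(c_1t+\kappa t^2/2)$. For $\kappa>0$ this is the Mellin transform of the stated law.

(b) Let $\beta:=-\lambda/\kappa$. On the interval where $1+\alpha\kappa t>0$, put $c_t:=(1+\alpha\kappa t)^{1/\alpha}$ and $\mu_t:=c_t^{-\beta}\nu_{c_t}$. By \eqref{eq:fund} and homogeneity, $\frac{\dd}{\dd t}\mu_t(G)=\mu_t(\sM_\alpha G)$ for $G\in\cG$.

For $g\in\cD$ the functions $G_u(x):=\bE g(x-\zeta_u)$ belong to $\cG$. So $s\mapsto\mu_s(G_{t-s})$ is constant on $s\le t$. In terms of tails, for $s<t$ and $y>0$,
\begin{equation}\label{eq:semi}
c_t^{-\beta}\,\bar\nu(y/c_t)=\bE\big[c_s^{-\beta}\,\bar\nu\big((y+\zeta_{t-s})/c_s\big)\big].
\end{equation}
In particular the left side is nonincreasing in $t$. Hence $C:=\lim_{c\to0}c^{-\beta}\bar\nu(1/c)$ exists in $[0,\infty]$.

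Let $\kappa>0$ and $t_0=1/(\alpha\kappa)$. Then $c^{-\beta}\bar\nu(1/c)$ increases to $C$ as $c\downarrow0$, so $C>0$. Take $t=0$ and let $s\downarrow-t_0$ in \eqref{eq:semi}. Fatou's lemma shows that $C<\infty$. Since $\bar\nu$ tends to $0$, this forces $\beta>0$. Dominated convergence now gives $\bar\nu(y)=C\,\bE(y+\zeta_{t_0})^{-\beta}$.

Let $\kappa<0$ and $t_0=-1/(\alpha\kappa)$. Take $s=0$ and let $t\uparrow t_0$. We get $Cy^{-\beta}=\bE\,\bar\nu(y+\zeta_{t_0})$ for almost every $y>0$. The right side is bounded and tends to $0$ at infinity, so $C=0$. Hence $\nu$ has bounded support.
\end{proof}

\subsection{Third step: positive jumps}

\begin{proposition}\label{prop:pos}
If some limit operator has positive jumps, then $\cS^-$ consists of constants.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:first}(a), $\bar\nu$ is regularly varying of some index $-\alpha\in(-2,0)$. If $\kappa$ vanishes on $\cS^-$, we conclude by Lemma~\ref{lem:eigen}(b).

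Otherwise Proposition~\ref{prop:comm} and Lemma~\ref{lem:solve} apply. The tail of $\nu$ excludes bounded support and finiteness of all moments. In each remaining case $\nu^\circ$ has a density $f\in C^\infty([0,\infty))$ with $(f(0),f'(0))\ne(0,0)$; in case (b) of that lemma, $f(0)>0$. We derive a contradiction.

Smooth the limit operator with some $\varphi\ge0$. This gives $L\in\cS$, whose distribution equals $Cy^{-1-\alpha}$ on $(0,\infty)$ with $C>0$. Let $p=\nu(\{0\})$ and let $L^*$ be the adjoint of $L$. Extending $f$ by zero, we can write \eqref{eq:fund} as
\[
pC\,y^{-1-\alpha}+L^*f(y)=\lambda f(y)-\kappa\,(yf)'(y),\qquad y>0 .
\]
Let $\tilde f$ be a smooth extension of $f$ to $\R$ that vanishes on $(-\infty,-1]$. Then $L^*\tilde f$ is smooth on $\R$, and for $y>0$
\[
L^*\tilde f(y)-L^*f(y)=C\int_0^1\tilde f(-u)\,(y+u)^{-1-\alpha}\dd u .
\]
Hence $p\,y^{-1-\alpha}-\int_0^1\tilde f(-u)(y+u)^{-1-\alpha}\dd u$ is smooth up to $y=0$. Its second derivative is therefore bounded, so
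\[
p\,y^{-3-\alpha}-\int_0^1\tilde f(-u)\,(y+u)^{-3-\alpha}\dd u=O(1)\qquad(y\downarrow0).
\]
The terms of order $y^{-3-\alpha}$, $y^{-2-\alpha}$ and $y^{-1-\alpha}$ give in turn $p=0$, $f(0)=0$ and $f'(0)=0$. This is the contradiction.
\end{proof}

In the next statement we consider together the limit operators of \emph{all} the walks that satisfy Assumption~\ref{ass} with the given law $\nu$.

\begin{proposition}\label{prop:tri}
One of the following holds.
\begin{enumerate}
\item[(A)] There is a nonzero strictly stable process $Z$, with generator $L_0$, such that every limit operator has the form $CL_0+C'I$ with $C\ge0$. If $Z$ is decreasing, we may take $L_0=\sM_\alpha$ with $0<\alpha\le1$, and $\kappa(\sM_\alpha)>0$.
\item[(B)] Every limit operator has the form $C\sM_0+C'I$ with $C\ge0$, and $\nu^\circ$ is proportional to the law of a multiple of $\se\exp(\sigma\sN)$ with $\sigma>0$.
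\item[(C)] Every limit operator is descending, and $\nu^\circ$ is proportional to an exponential law.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that a limit operator $L$ has positive jumps, of index $\alpha$. Then $L^{[c]}-c^\alpha L$ lies in $\cS^-$, so it is constant by Proposition~\ref{prop:pos}; call it $k(c)I$. From $k(cc')=k(c')+c'^\alpha k(c)$ and symmetry in $c,c'$ we get $k(c)=k_0(1-c^\alpha)$. So $L_0:=L-k_0I$ is homogeneous of order $\alpha$. It has the L\'evy--Khinchin form, hence it generates a strictly stable process.

The index $\alpha$ is determined by the tail of $\nu$. So any other limit operator differs from some $CL_0$, $C\ge0$, by an element of $\cS^-$, which is a constant. This is (A).

Suppose now that no limit operator has positive jumps. Then they all lie in $\cS^-$, and some are nonconstant. If $\kappa$ vanishes on $\cS^-$, Lemmas~\ref{lem:first}(b) and \ref{lem:eigen}(a) give (C).

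Otherwise every limit operator equals $C\sM_\alpha+C'I$, and $C\kappa(\sM_\alpha)\ge0$ by Proposition~\ref{prop:fund}(a). So all the nonzero coefficients $C$ have the sign of $\kappa(\sM_\alpha)$. If $\alpha\ne1$, this sign is positive, because $\Pi$ and the Gaussian coefficient of a limit operator are nonnegative. If $\alpha=1$, both $\sM_1$ and $-\sM_1$ generate a drift. This gives (A) when $\alpha>0$. When $\alpha=0$ it gives (B), by Lemma~\ref{lem:solve}(a).
\end{proof}

\subsection{Fourth step: back to the walk}

\begin{lemma}\label{lem:attr}
In case {\rm(A)}, $S_n/b_n\Rightarrow Z_1$ for some sequence $b_n$. Moreover $h$ is bounded above and below by multiples of a regularly varying function of index $-\alpha$, where $\alpha$ is the index of $Z$, and the coefficients $C$ in {\rm(A)} of the limit operators of the walk are bounded away from $0$.
\end{lemma}

\begin{proof}
Fix $\phi\in C_c^\infty(\R)$ with $\phi(0)=0$ and $L_0\phi(0)=1$. Put $v(a):=\bE\phi(X/a)$ and $\varrho(a):=v(a)/h(a)$. If the limit operator along a sequence is $CL_0+C'I$, then
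\begin{equation}\label{eq:v}
v(a/R)/h(a)\to CR^\alpha\qquad\text{locally uniformly in }R>0 .
\end{equation}
In particular $\varrho(a)\to C$. Since a nonconstant limit exists, $\limsup\varrho>0$. We claim that $\liminf\varrho>0$.

Along such a sequence and for $R\ge1$, consider $h_0(a/R)$ and the probabilities $\bP(-2x\le X<-x)$ with $a/R\le x\le a$. After division by $h(a)$, they converge to the corresponding quantities for $CL_0$; here we use Proposition~\ref{prop:fund}(d). Together with $N(a)\le h(a)$, this gives
\[
\limsup h(a/R)/h(a)\le1+C_0CR^\alpha,
\]
where $C_0$ depends only on $L_0$. So if $C>0$, then for all large $R$
\begin{equation}\label{eq:back}
\liminf\varrho(a/R)\ge1/(2C_0).
\end{equation}

Suppose that $\varrho(a')\to0$ along a sequence. Fix a positive $\delta<\min(\limsup\varrho,\,1/(2C_0))$. For each $a'$ choose $a>a'$ with $\varrho(a)\ge\delta$ and $\varrho<\delta$ on $[a',a/2]$. The ratio $a/a'$ tends to infinity: if it were bounded along a subsequence, \eqref{eq:v} at $a'$ and $h(a')=O(h(a))$ would give $\varrho(a)\to0$. Thus $\varrho(a/R)<\delta$ eventually, for every $R\ge2$. This contradicts \eqref{eq:back} and proves the claim.

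Hence $v$ is comparable to $h$, and by \eqref{eq:v} it is regularly varying of index $-\alpha$. Choose $b_n$ with $nv(b_n)\to1$. Then $n\,\bE g(X/b_n)\to L_0g(0)$ for all $g\in C_c^\infty(\R)$ with $g(0)=0$. Also
\[
\bP(|X|>Rb_n)\le h(Rb_n)+\sum_{j\ge0}h(2^jRb_n)\le C R^{-\alpha/2}/n
\]
for $R\ge1$ and large $n$. The convergence criterion for triangular arrays \cite[\S XVII.2]{Fel} gives $S_n/b_n\Rightarrow Z_1$.
\end{proof}

\begin{lemma}\label{lem:tail}
In case {\rm(A)} with $Z$ decreasing, $\bar F$ is regularly varying.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:solve}(b), $\bar\nu$ is continuous on $(0,\infty)$ and $\bar\nu(y)\sim Cy^{-\beta}$ for some $\beta>0$. By Lemma~\ref{lem:attr}, $1/h(a)$ is comparable to $n(a)$.

In Proposition~\ref{prop:fund}(b) the equation is $c'=C\kappa(\sM_\alpha)\,c^{1-\alpha}$, with $C$ bounded below. So $k_2(a)-k_1(a)=O(n(a))$. Summing over dyadic scales gives $k:=k_\eps(a)\le C\eps^\alpha n(a)$ for large $a$.

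Fix $\delta>0$. For small $\eps$, the walk stays within $\delta a/2$ of its starting point during $k$ steps with probability at least $1/2$. Hence $\bar m_j(\delta a)\le2\bar m_k(\delta a/2)$ for $j\le k$. Moreover $\bar m_k(ya)/q_k\to\bar\nu(y/\eps)$ for $y>0$.

Put $W:=q_k\,\bar\nu(1/\eps)/Q'$, which does not depend on the function $g$ in \eqref{eq:jump}. By \eqref{eq:jump} and \eqref{eq:rem}, for $\delta<y_1<y_2$,
\[
\limsup_{a\to\infty}\frac{\bar F(y_2a)}{W}\le y_1^{-\beta}+\eta_\eps,\qquad
\liminf_{a\to\infty}\frac{\bar F((y_1-\delta)a)}{W}\ge y_2^{-\beta}-\eta_\eps,
\]
where $\eta_\eps\to0$ as $\eps\to0$. Use this for two pairs $(y_1,y_2)$ and take the quotient, which eliminates $W$. Let $\eps\to0$, and then let $\delta$ and $y_2-y_1$ tend to $0$. We obtain $\bar F(ya)/\bar F(a)\to y^{-\beta}$.
\end{proof}

\begin{lemma}\label{lem:atom}
In cases {\rm(B)} and {\rm(C)}, $p:=\nu(\{0\})=0$.
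\end{lemma}

\begin{proof}
Let $L$ be a nonconstant limit operator, written as in \eqref{eq:desc}. Its symbol $\psi$ is strictly decreasing. The density $f$ of $\nu^\circ$ is decreasing and smooth, with bounded derivatives. For $g\in C_c^\infty(\R)$, integration by parts and \eqref{eq:fund} give
\[
\nu^\circ(Lg)=\lambda(L)\,\nu^\circ(g)+\kappa(L)\,\nu^\circ(Dg)+w(g),
\]
where $w$ is the Radon measure
\[
w(\dd y)=d\,f(0)\,\delta_0(\dd y)+\Big(\int_{(-y,\infty)}f(y+s)\,\Lambda(\dd s)\Big)\ind_{(y<0)}\,\dd y .
\]
So Proposition~\ref{prop:fund}(c) reduces to $p\,\lambda(L)\,g(0)\le p\,Lg(0)+w(g)$ for $g\ge0$.

Take $g=G(\cdot/\eta)$, where $0\le G\in C_c^\infty(\R)$, $G(0)=G'(0)=1$ and $G\le1$ on $(-\infty,0]$. Let $\eta\to0$. If $d>0$, then $Lg(0)\to-\infty$ while $w(g)$ stays bounded, so $p=0$. If $d=0$, then $w(g)\to0$ and $Lg(0)\to\psi(\infty)$. So $p>0$ would imply $\lambda(L)\le\psi(\infty)$.

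In case (B), $\psi(\infty)=-\infty$. In case (C), $f(y)=Ce^{-\theta y}$ and $\lambda(L)=\psi(\theta)>\psi(\infty)$. Thus $p=0$ in both cases.
\end{proof}

\subsection{Proof of Theorems~\ref{th:main} and \ref{th:dom}}
In cases (B) and (C), $Y$ is of type (III) by Lemma~\ref{lem:atom}.

In case (A), $S_n/b_n\Rightarrow Z_1$ by Lemma~\ref{lem:attr}. If $\bP(Z_1>0)>0$, Proposition~\ref{prop:I} applies. If $Z$ is decreasing, Lemma~\ref{lem:tail} and Proposition~\ref{prop:II} apply, and $\gamma=\beta/\alpha\ge1$. In both situations $S_n^+/b_n$ converges to a positive variable of type (I) or (II). Since $\bP(Y>0)>0$, the ratio $a_n/b_n$ has a finite positive limit, so $Y$ is a multiple of that variable.

Each law (I) is obtained from $X=Z_1$. The laws (II) were obtained in Section~\ref{sec:direct}, and the laws (III) are obtained in Appendix~\ref{app:ex}.

Now recall that Proposition~\ref{prop:tri} concerns all the walks with the limit $\nu$ at once. A walk attracted to a strictly stable process has a positive multiple of its generator, plus a constant, as a limit operator.

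If $\nu$ is the law of a multiple of $Z^+$, the walk with steps $Z_1$ thus provides a limit operator that is not descending. So we are in case (A), with that same $Z$ up to scale, and Lemma~\ref{lem:attr} gives the ``only if'' part of Theorem~\ref{th:dom}(i).

If $\nu$ is of type (II), its power tail excludes (B) and (C). The examples of Section~\ref{sec:direct} show that $L_0$ is a multiple of $\sM_\alpha$. Lemmas~\ref{lem:attr} and \ref{lem:tail} then give the ``only if'' part of (ii), the index of $\bar F$ being that of $\bar\nu$ by \eqref{eq:gamma}. The ``if'' parts are Propositions~\ref{prop:I} and \ref{prop:II}.

If $\nu$ is of type (III), case (A) is impossible, because the walks of Appendix~\ref{app:ex} have a slowly varying left tail and lie in no stable domain of attraction. These three observations also show that the families are disjoint.

It remains to prove (iii). We are in case (B). Take any sequence of scales with a limit operator $C\sM_0+C'I$. If $K(a)/h(a)\to\infty$, then $\bar F(a)$ and $\bP(-2a\le X<-a)$ are $o(K(a))$, since they are at most $h(a)$. If $K(a)/h(a)$ is bounded along a subsequence, then $\Pi((-\infty,-1))<\infty$, so $C=0$. By \eqref{eq:const} the same two probabilities are then $o(h(a))$, while $K(a)\ge N(a)\sim h(a)$. So they are $o(K(a))$ as $a\to\infty$, which is (iii).\qed

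\appendix

\section{A regularity result}\label{app:reg}

We prove Lemma~\ref{lem:solve}(c). The adjoint of $\sM_\alpha$ acts by $\sM_\alpha^*f(y)=\langle t,f(y+\cdot)\rangle$, where $t$ is the distribution $s_+^{-\alpha-1}/\Gamma(-\alpha)$; for $\alpha=2$ this is the second derivative. On $(0,\infty)$, equation \eqref{eq:fund} reads
\begin{equation}\label{eq:adj}
\sM_\alpha^*\nu^\circ=\lambda\nu^\circ-\kappa\,(y\nu^\circ)'.
\end{equation}
Let $k(s):=\chi(s)\,s_+^{\alpha-1}/\Gamma(\alpha)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Then $t*k=\delta_0+e$, where $e$ is smooth, vanishes near $(-\infty,0]$, and has bounded derivatives of all orders. Integrate \eqref{eq:adj} at $y+s$ against $k(s)\,\dd s$. Since $k(0)=0$, we find that $\nu^\circ$ has the density
\[
f(y)=\int_{(y,\infty)}\big[\lambda k(x-y)+\kappa\,x\,k'(x-y)-e(x-y)\big]\,\nu(\dd x),\qquad y>0 .
\]
The term with $e$ is smooth on $[0,\infty)$. The kernels $k$ and $k'$ have compact support, and their Fourier transforms are $O(|\xi|^{1-\alpha})$. Only points $x>y$ enter the formula, so we may replace $\nu^\circ$ in these two terms by any extension of it to $\R$.

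Consequently, if $\nu^\circ$ is the restriction to $(0,\infty)$ of an element of $H^s_{\rm loc}(\R)$, it is also the restriction of an element of $H^{s+\alpha-1}_{\rm loc}(\R)$. We start from $s=-1$ and iterate. Since $\alpha>1$, this gives $f\in C^\infty([0,\infty))$.

Suppose that $f(0)=f'(0)=0$. If $\alpha=2$, then \eqref{eq:adj} is a linear differential equation of second order, so $f=0$. If $\alpha<2$, letting $y\downarrow0$ in \eqref{eq:adj} gives $\int_0^\infty f(s)\,s^{-1-\alpha}\dd s=0$, and again $f=0$. This contradicts $\nu^\circ\ne0$.\qed

\section{The examples for family (III)}\label{app:ex}

Fix $c>0$ and $p\ge2$. Let $J:=\se\,e^V$, where $V$ is independent of $\se$ and has density proportional to $\exp(-cv^p)$ on $(0,\infty)$. Let $\xi\ge0$ have Laplace transform $\ell/(1+\ell)$, where $\ell(\theta)=\log(1+1/\theta)$. Such a variable exists, because $\ell$ is a Stieltjes function and so $1/\ell$ is a Bernstein function. By Karamata's Tauberian theorem, $\bP(\xi>x)\sim1/\log x$.

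Let $X$ have the law of $J$ or of $-\xi$, each with probability $1/2$. We show that $S_n^+$, suitably normed, converges to $\se\exp(\sigma\sN)$, with $\sigma^2=1/(6c)$ if $p=2$ and $\sigma=0$ if $p>2$.

Let $\Sigma_m$ be the sum of the negative parts of $m$ steps, independent of $J$. Then $\bE\exp(-e^{-v}\Sigma_m)=e^{-m\varphi(v)}$, where
\[
\varphi(v)=-\log\Big(1-\frac1{2+2\log(1+e^v)}\Big).
\]
This function is decreasing, with $\varphi\sim1/(2v)$, $\varphi'\sim-1/(2v^2)$ and $\varphi''\sim v^{-3}$. Conditioning on $V$, we get
\[
\bP(J-\Sigma_m>y)=\bE\exp\big(-ye^{-V}-m\varphi(V)\big),\qquad y\ge0 .
\]
The function $cv^p+m\varphi(v)$ has its minimum at a point $v_m$ of order $m^{1/(p+1)}$, where its second derivative is asymptotic to $cp(p+1)v_m^{p-2}$. By Laplace's method,
\begin{equation}\label{eq:lap}
e^{-v_m}(J-\Sigma_m)\ \text{ given }\ J>\Sigma_m\quad\Rightarrow\quad\se\exp(\sigma\sN).
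\end{equation}

Put $\pi_m:=\bP(J>\Sigma_m)$ and $l:=v_n$. We record three facts.
\begin{itemize}
\item $-\log\pi_n$ is of order $l^p$, which is also the order of $n/l$. Since $\pi_m$ is log-convex and $\pi_0=1$, we have $\pi_{n-j}\le e^{Cj/l}\pi_n$.
\item $v_m-v_n\to0$ if $|m-n|\le l^{3/2}+1$, because $\dd v_m/\dd m$ is of order $v_m^{-p}$.
\item Multiplying $J$ by $e^z$ replaces $\varphi(V)$ by $\varphi(V+z)$. So $\bP(nJ>\Sigma_{n-2})\le\pi_n\,e^{o(l^p)}$, while for $z=o(1/n)$ each $\pi_m$ with $m\le n$ changes by a factor $1+o(1)$.
\end{itemize}
Let $b:=e^{\delta l}$, with $\delta>0$ small and fixed. Then $\bP(J>b)\le\exp(-c_\delta l^p)$. We split $\cC_n$ according to the large positive steps.

If two steps exceed $b$, then on $\cC_n$ the largest step, multiplied by $n$, exceeds the sum of the negative parts. This has probability at most $n^2\,\bP(J>b)\,\pi_ne^{o(l^p)}=o(\pi_n)$.

If no step exceeds $b^2$, then on $\cC_n$ no step is below $-nb^2$. This has probability at most $\exp(-c'n/(\delta l))$, with $c'$ independent of $\delta$. It is $o(\pi_n)$ for small $\delta$.

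In the remaining case exactly one step exceeds $b$, and it exceeds $b^2$. Call it $J$, let $j+1$ be its time, and put $m=n-j-1$. The first $j$ steps contribute the factor
\[
\omega_j:=\bP(\cC_j,\ X_1,\dots,X_j\le b)\le\exp\big(-c'j/(\delta l)\big),
\]
because none of them can be below $-nb$. With $\Sigma_m$ taken over the last $m$ steps,
\[
J-\Sigma_m\le S_n\le J(1+n/b)-\Sigma_m,
\]
and the walk stays positive if $J>\Sigma_m$. For small $\delta$, the times $j>l^{3/2}$ therefore contribute at most $C\pi_n\sum_{j>l^{3/2}}e^{-j/l}=o(\pi_n)$.

For $j\le l^{3/2}$, the constraints that $J>b^2$ and that the last $m$ steps are at most $b$ can be dropped at a relative cost $o(1)$. Indeed $\bP(\Sigma_m\le b^2)=o(\pi_n)$, and the sizes of the positive steps are independent of $\Sigma_m$, with $n\bP(J>b)\to0$. So by \eqref{eq:lap}, for $y\ge0$ the time $j$ contributes to $\bar m_n(ye^{v_n})$ the amount
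\[
\tfrac12\,\omega_j\,\pi_m\big(\bP(\se\exp(\sigma\sN)>y)+o(1)\big),
\]
uniformly in $j\le l^{3/2}$. For $y=0$ the term $j=0$ alone is at least $(\frac12-o(1))\pi_n$, so all the errors are negligible. Summing over $j$ gives $e^{-v_n}S_n^+\Rightarrow\se\exp(\sigma\sN)$.\qed

\end{document}
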